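# Two mass-ratio thresholds for intercomponent correlations in attractive one-dimensional few-fermion mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of heavy and light fermions with a contact attraction $g$ in a one-dimensional harmonic trap is studied analytically. Exact diagonalization has suggested that above a mass ratio $\mu\approx2$ this state is a product in which the heavy component is unperturbed, almost regardless of $g$. We prove that no coupling-independent threshold exists, and that two thresholds take its place. For $g$ bounded away from zero, the components disentangle if and only if $\mu/g^2\to\infty$. The heavy component returns to its noninteracting ground state if and only if $\mu/g^6\to\infty$. Both crossovers are found exactly at large $\mu$, uniformly in $g$. The momentum noise correlation disappears in this limit for every attraction, even where the entanglement entropy diverges.

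## I. Introduction

Few-fermion systems can be prepared atom by atom, and their pairing and two-particle correlations can be measured [1]. Degenerate mixtures of fermions with different masses are also available [2]. It is therefore natural to ask how a mass difference affects the correlations created by attraction.

Pęcak and Sowiński [3] studied this question by exact diagonalization, with ten orbitals per component and $|g|\lesssim5$ in trap units. They found that the momentum noise correlation fades as the mass ratio $\mu$ grows. They concluded that above $\mu_c\approx2$ the ground state is almost a product, with the heavy component in its noninteracting ground state and with little sensitivity to $g$. Later work in the same basis found finite-momentum pairs at moderate $\mu$ and retained decorrelation as the large-$\mu$ picture [4].

Other related work concerns simpler systems. In free space, one light atom binds several heavy fermions [5–7]. For two heavy atoms the induced potential is linear at short distance and gives an Airy spectrum [8], which was established rigorously in Ref. [9]. The corresponding $\mu^{-1/3}$ energy correction for more heavy atoms was noted in Ref. [7]. The entanglement of a two-body bound state is known to depend on the ratio of its center-of-mass spread to its size [10]. Entanglement of a single heavy impurity with trapped bosons was computed in Ref. [11].

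Here we determine when the trapped many-body ground state factorizes, for any fixed numbers of light and heavy fermions (at least two heavy) and without a basis cutoff. The linear potential and the two-body entanglement mechanism are borrowed ideas. The new results are a lower bound on entanglement valid at every mass ratio, the crossover laws valid uniformly in $g$, and the resulting necessary and sufficient conditions for factorization.

Section II introduces the model and Sec. III the measures of correlation. In Sec. IV we identify the two scales using a single light atom. Section V contains the many-body results, Sec. VI treats heavy bosons, and Sec. VII concludes. Two lemmas are proved in the appendices.

## II. The model

We consider $n\ge1$ light fermions at positions $x_a$ and $N\ge2$ heavy fermions at positions $y_j$, with mass ratio $\mu\ge1$ and a common trap frequency. In the units of Ref. [3], $\hbar=\omega=m_\downarrow=1$, the Hamiltonian is

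$$
H=\sum_a\frac{p_a^2+x_a^2}{2}+\sum_j\Big(\frac{k_j^2}{2\mu}+\frac{\mu y_j^2}{2}\Big)-\gamma\sum_{a,j}\delta(x_a-y_j),\qquad \gamma=-g>0 .
\tag{1}
$$

We write $\kappa=N\gamma$ and $M=N\mu+n$. The numbers $N,n$ are fixed, and $C,c$ denote positive constants. All results hold for any normalized ground state $\Psi$, degenerate or not. Its energy $E$ is below the noninteracting value $E_0$ by the variational principle, so $B=E_0-E>0$.

The center of mass separates [12]. Define

$$
Y=\frac1N\sum_jy_j,\quad \xi_j=y_j-Y,\quad z_a=x_a-Y,\quad Z=\sum_az_a,\quad X=Y+\frac ZM .
$$

The vector $\xi$ lies in the hyperplane $\sum_j\xi_j=0$. Then

$$
\Psi=\Phi(X)\,\psi(z,\xi),\qquad \Phi(X)=(M/\pi)^{1/4}e^{-MX^2/2},
\tag{2}
$$

where $\psi$ is a ground state, with energy $E_{\rm rel}$, of

$$
H_{\rm rel}=K_0+L_\xi+\frac12\sum_az_a^2+\frac{\Pi^2}{2N\mu}-\frac{Z^2}{2M}.
\tag{3}
$$

Here $\Pi=-i\sum_a\partial_{z_a}$ and

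$$
K_0=-\frac{\nabla_\xi^2}{2\mu}+\frac{\mu|\xi|^2}{2},\qquad L_\xi=\sum_a(h_\xi)_a,\qquad h_\xi=-\frac12\partial_z^2-\gamma\sum_j\delta(z-\xi_j).
$$

## III. Noise correlation and entanglement

Let $\rho_\uparrow$ be the reduced density matrix of the whole heavy component. We use its entropy $\mathcal S$, its purity $\mathcal P=\mathrm{Tr}\rho_\uparrow^2$, and its largest eigenvalue $\lambda$. Let $W$ be the probability that the heavy component is in its noninteracting ground state. In the notation of Ref. [3], $W=\mathcal C_0+\mathcal C_1$. These quantities satisfy

$$
W\le\lambda,\qquad \lambda^2\le\mathcal P\le\lambda,\qquad \mathcal S\ge-\ln\lambda .
\tag{4}
$$

The momentum noise correlation [3,13] is

$$
\mathcal G_\tau(p;k)=\tau^{(2)}(p;k)-\tau^{(1)}_\downarrow(p)\,\tau^{(1)}_\uparrow(k),
$$

where $\tau^{(2)}$ is the light–heavy pair density and $\tau^{(1)}_\sigma$ are the single-particle densities in momentum space. We measure it by $\|\mathcal G_\tau\|_1=\iint|\mathcal G_\tau|$. Unlike the Frobenius norm, this norm is not reduced by a mere broadening of the heavy momentum distribution.

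We also use the correlation coefficient $r$ of the total momenta $P_\downarrow$ and $P_\uparrow$ of the two components. With $P=P_\downarrow+P_\uparrow$, one has $P_\downarrow=(n/M)P+\Pi$ and $P_\uparrow=(N\mu/M)P-\Pi$. By Eq. (2), $P$ has variance $M/2$ and is independent of $\Pi$. Also $\langle\Pi\rangle=0$, since $\Pi\propto i[H_{\rm rel},Z]$. Hence, exactly,

$$
\begin{gathered}
\iint pk\,\mathcal G_\tau=\langle P_\downarrow P_\uparrow\rangle=\frac{nN\mu}{2M}-\langle\Pi^2\rangle,\\
\langle P_\downarrow^2\rangle=\frac{n^2}{2M}+\langle\Pi^2\rangle,\qquad
\langle P_\uparrow^2\rangle=\frac{N^2\mu^2}{2M}+\langle\Pi^2\rangle .
\end{gathered}
\tag{5}
$$

## IV. One light atom

We first take one untrapped light atom and static heavy atoms. If the heavy atoms coincide, there is a single bound orbital,

$$
b(z)=\sqrt\kappa\,e^{-\kappa|z|},
$$

with energy $-\kappa^2/2$. In general, denote the negative levels of $h_\xi$ by $-\kappa_m^2/2$, with $\kappa_0$ the largest of the $\kappa_m$. Put $D(\xi)=\sum_{i<j}|\xi_i-\xi_j|$.

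**Lemma 1.** *For small $\gamma|\xi|$,*

$$
-\tfrac12\kappa_0^2=-\tfrac12\kappa^2+2N\gamma^3D(\xi)+O(\gamma^4|\xi|^2).
\tag{6}
$$

*For all $\xi$ and any number of light fermions,*

$$
L_\xi\ge-\tfrac12\kappa^2+c\gamma^2\min(1,\gamma|\xi|).
\tag{7}
$$

*Proof.* The lowest orbital is a positive combination of the functions $e^{-\kappa_0|z-\xi_j|}$. The matching conditions say that $\kappa_0/\gamma$ is the largest eigenvalue of the matrix $e^{-\kappa_0|\xi_i-\xi_j|}$. In particular, $\gamma\le\kappa_0\le\kappa$. Perturbing around the all-ones matrix gives $\kappa_0=\kappa-2\gamma^2D+O(\gamma^3|\xi|^2)$, which is Eq. (6).

Some pair of heavy atoms is at least $|\xi|/\sqrt N$ apart. Bounding the eigenvalue by the Hilbert–Schmidt norm therefore gives

$$
\kappa_0^2\le\gamma^2\big[N^2-2(1-e^{-2\gamma|\xi|/\sqrt N})\big],
$$

so $\kappa_0\le\kappa-c\gamma\min(1,\gamma|\xi|)$.

The negative eigenvalues of $-\partial^2-V$, with $V\ge0$, obey $\sum_m|E_m|^{1/2}\le\frac12\int V$ [14]. This extends to delta wells by approximation and gives $\sum_m\kappa_m\le\kappa$. The Pauli principle then yields $L_\xi\ge-\frac12\sum_m\kappa_m^2\ge-\frac12\kappa\kappa_0$. ∎

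Two parameters emerge:

$$
\alpha=|g|\sqrt{\frac N\mu},\qquad \beta=\frac{2N|g|^3}{\sqrt\mu}.
\tag{8}
$$

The first compares the spread $(N\mu)^{-1/2}$ of the heavy center of mass with the size $1/\kappa$ of the bound orbital. The second is the strength of the induced potential in Eq. (6), in heavy oscillator units $w=\sqrt\mu\,\xi$.

Let $\chi_\beta$ be the antisymmetric ground state of

$$
K_\beta=-\tfrac12\nabla_w^2+\tfrac12|w|^2+\beta D(w),\qquad \sum_jw_j=0 .
\tag{9}
$$

It is unique, being the Dirichlet ground state of the sector $w_1<\dots<w_N$. Define

$$
F_N(\beta)=|\langle\chi_0|\chi_\beta\rangle|^2 .
$$

This function is continuous and equals one only at $\beta=0$. It tends to zero as $\beta\to\infty$, because $\chi_\beta$ then concentrates at the origin.

## V. Many-body system

We begin with a bound that requires no assumption on the mass ratio.

**Theorem 1.** *For all $\mu\ge1$ and $g<0$,*

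$$
\lambda\le Nn\sqrt{\frac{2\pi M(1+1/\mu)}{B}},\qquad\text{and consequently}\qquad \lambda\le C\frac{\sqrt\mu}{|g|},
\tag{10}
$$

*where $C$ depends only on $N$ and $n$. In particular, at every fixed mass ratio, $W\to0$ and $\mathcal S\ge\ln(|g|/\sqrt\mu)-\ln C\to\infty$ as $g\to-\infty$.*

*Proof.* Let $d=\min_{a,j}|x_a-y_j|$. The function $d\Psi$ has the symmetry of $\Psi$ and vanishes at every contact, so its mean energy is at least $E_0$. The localization identity [15], applied to $\min(d,R)$ with $R\to\infty$, gives

$$
B\langle d^2\rangle\le\langle d\Psi|H-E|d\Psi\rangle=\tfrac12(1+1/\mu).
\tag{11}
$$

Next, $\sqrt\lambda$ is the largest overlap of $\Psi$ with a normalized product $f(x)h(y)$. Split the configuration space into $Nn$ regions according to which pair $(a,j)$ is closest, and let $\psi_{aj}$ be the restriction of $\psi$ to one region. There we use the coordinates $y_j$, $s=x_a-y_j$, $x'=(x_{a'}-x_a)_{a'\neq a}$ and $y'=(y_i-y_j)_{i\ne j}$. The function $\psi_{aj}$ does not depend on $y_j$, and $|s|=d$ on its support.

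Apply the Cauchy–Schwarz inequality first in $y_j$, then in $(x',y')$, and finally in $s$. For any $\epsilon>0$,

$$
\begin{aligned}
|\langle fh|\Phi\psi_{aj}\rangle|&\le\|\Phi\|_\infty\Big[\int dx'dy'\Big(\int ds\,|\psi_{aj}|\Big)^2\Big]^{1/2}\\
&\le\|\Phi\|_\infty\sqrt{\pi\epsilon}\;\big\|(1+d^2/\epsilon^2)^{1/2}\psi_{aj}\big\| .
\end{aligned}
$$

Summing over the regions with $\epsilon^2=\langle d^2\rangle$ gives $\lambda\le2Nn\sqrt{\pi M\langle d^2\rangle}$. With Eq. (11), this is the first inequality.

For the second, we may assume that $\gamma^2\ge\mu$ and that $\gamma$ is large, since otherwise it holds by enlarging $C$. Choose a normalized smooth function $\eta$ supported in $[-R,R]$ with $\|\eta'\|^2<\int\eta^4$. Put one atom of each kind in the orbital $\sqrt\gamma\,\eta(\gamma x)$. Put the others in fixed orthonormal orbitals supported in $|x|>R$, rescaled by $\mu^{-1/2}$ for the heavy atoms. This trial state has energy at most $C-c\gamma^2$, so $B\ge c\gamma^2-C$. ∎

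The next theorem describes the entire attractive half-line at large mass ratio. Define a density matrix on the line by

$$
\varrho_\alpha(t,t')=\frac{e^{-(t^2+t'^2)/2}}{\sqrt\pi}\,(1+\alpha|t-t'|)\,e^{-\alpha|t-t'|}.
\tag{12}
$$

Its purity is

$$
\begin{aligned}
\mathcal P_\infty(\alpha)&=\int\frac{ds}{\sqrt{2\pi}}\,e^{-s^2/2}(1+\alpha|s|)^2e^{-2\alpha|s|}\\
&=(1-3\alpha^2+4\alpha^4)\,e^{2\alpha^2}\mathrm{erfc}(\sqrt2\,\alpha)+\sqrt{8/\pi}\;\alpha(1-\alpha^2).
\end{aligned}
\tag{13}
$$

It decreases strictly from one to zero. It behaves as $1-\alpha^2$ at small $\alpha$ and as $5/(\sqrt{8\pi}\,\alpha)$ at large $\alpha$.

**Theorem 2.** *As $\mu\to\infty$, uniformly in $g<0$:*

- *(a) $\mathcal P=\mathcal P_\infty(\alpha)+o(1)$;*
- *(b) $W=F_N(\beta)+o(1)$;*
- *(c) $r=-\sqrt{2\alpha^2/(1+2\alpha^2)}+o(1)$;*
- *(d) $\|\mathcal G_\tau\|_1=o(1)$.*

*Moreover, $\mathcal S=-\mathrm{Tr}\,\varrho_\alpha\ln\varrho_\alpha+o(1)$, uniformly on bounded ranges of $\alpha$.*

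By passing to subsequences, it suffices to prove this along sequences with $\mu\to\infty$ on which $\gamma,\alpha,\beta$ have limits in $[0,\infty]$. Fix such a sequence. Constants may now depend on it.

The energy and length scales of the internal heavy motion are

$$
\Delta=1+\beta^{2/3}=1+(2N)^{2/3}\gamma^2\mu^{-1/3},\qquad \ell=(\mu\Delta)^{-1/2}.
$$

They satisfy

$$
\gamma\ell\le\mu^{-1/3},\qquad \gamma^2/\mu=o(\Delta),\qquad \Delta=o(\gamma^2)\ \text{ if }\gamma\to\infty .
\tag{14}
$$

We put $u=\xi/\ell$. For vectors, $o(1)$ refers to the $L^2$ norm.

**Lemma 2** (Appendix A). *Written and normalized in the variable $u$, the state $\chi_\beta$ converges to a limit $\chi$. With $\varphi(z)=\langle\chi|\psi\rangle$,*

$$
\psi=\chi\otimes\varphi+o(1).
\tag{15}
$$

*In addition,*

$$
\Big\langle K_0+\sum_az_a^2+\big(L_\xi+\tfrac12\kappa^2\big)\Big\rangle\le C\Delta,\qquad \langle\Pi^2\rangle\le C(1+\gamma^2).
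\tag{16}
$$

**Lemma 3** (Appendix B). *If $\gamma\to\infty$, then $\langle\Pi^2\rangle=\kappa^2(1+o(1))$ and $\varphi=\hat c^\dagger(b)v+o(1)$. Here $\hat c^\dagger(b)$ creates a light fermion in the orbital $b$, and $v$ is a state of $n-1$ light fermions with $\hat c(b)v=0$ and $\|\Pi v\|=o(\gamma)$.*

*Proof of Theorem 2.*

*Part (a).* If $\alpha\to\infty$, both sides tend to zero by Theorem 1. Suppose that $\alpha$ has a finite limit, so that $\Delta/\mu\to0$.

Replacing $\Phi(Y+Z/M)$ by $\Phi(Y)$ changes $\Psi$ by a vector of squared norm at most $\langle Z^2\rangle/2M\le C\Delta/\mu$. We may also replace $M$ by $N\mu$ in $\Phi$. With $t=\sqrt{N\mu}\,Y$, Lemma 2 gives

$$
\Psi=\pi^{-1/4}e^{-t^2/2}\,\chi(u)\,\varphi_t(x)+o(1).
\tag{17}
$$

The subscript $t$ means translation of all light atoms by $Y$.

If $\alpha\to0$, then $\|\varphi_t-\varphi\|\le|Y|\,\|\Pi\varphi\|\to0$ for each $t$. Thus $\Psi$ is asymptotically a product state.

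If $\alpha$ has a positive limit, then $\gamma\to\infty$ and $Y=\alpha t/\kappa$. Lemma 3 gives $\|v_t-v\|\to0$, and hence $\hat c(b_t)v=\hat c(b_t)(v-v_t)\to0$. Therefore

$$
\langle\varphi_{t'}|\varphi_t\rangle=\langle b_{t'}|b_t\rangle+o(1)=(1+\alpha|t-t'|)e^{-\alpha|t-t'|}+o(1).
$$

In both cases, dominated convergence gives

$$
\rho_\uparrow-|\chi\rangle\langle\chi|\otimes\varrho_\alpha\to0
\tag{18}
$$

in Hilbert–Schmidt norm. Since the limit has unit trace and the operators are positive, convergence also holds in trace norm. This proves (a).

*Entropy.* The entropy is continuous in trace norm on sets of states with bounded $\langle A\rangle$, provided $\mathrm{Tr}\,e^{-sA}<\infty$ for all $s>0$ [16]. We take

$$
A=-\partial_t^2+t^2-\nabla_u^2+|u|^{2/5}.
$$

For bounded $\alpha$, Eqs. (5) and (16), with $Y=X-Z/M$, bound $\langle-\partial_t^2+t^2\rangle$. Equation (16) also bounds $\langle-\nabla_u^2+|u|^2/\Delta^2\rangle$. This suffices if $\Delta$ is bounded.

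If $\Delta\to\infty$, then $\gamma^3\ell/\Delta\to1/2N$, and $\gamma^2/\Delta\ge c\Delta^{1/2}$ because $\alpha$ is bounded. Equations (7) and (16) then bound $\langle\min(|u|,\Delta^{1/2})\rangle$. Since

$$
|u|^{2/5}\le1+\min(|u|,\Delta^{1/2})+|u|^2/\Delta^2,
$$

the mean $\langle A\rangle$ is bounded. The entropy formula follows from Eq. (18).

*Part (b).* The noninteracting heavy state is $\pi^{-1/4}e^{-t^2/2}\chi_0$. If $\beta$ is bounded, then $\alpha\to0$, and Eq. (18) gives the claim. If $\beta\to\infty$, Eq. (15) gives $W\le\|\langle\chi_0|\psi\rangle\|^2=F_N(\beta)+o(1)\to0$.

*Part (c).* If $\gamma\to\infty$, insert $\langle\Pi^2\rangle\sim\kappa^2$ into Eq. (5). This gives

$$
r\sim-\kappa\,(\kappa^2+N\mu/2)^{-1/2},
$$

which is the claim. If $\gamma$ is bounded, then $\alpha\to0$ and $n^2/4\langle Z^2\rangle\le\langle\Pi^2\rangle\le C$, by the uncertainty relation and Eq. (16). Equation (5) then gives $r\to0$.

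*Part (d).* It suffices to show that the joint distribution of $(p_1,k_1)$ is close in $L^1$ to some product distribution. If $\Delta$ is bounded, then $\alpha\to0$ and $\Psi$ itself is close to a product.

If $\Delta\to\infty$, use Eq. (15) to replace $\Psi$ by $\chi(u)\Phi(X)\varphi(z)$. Write $k_1=q_1+P_\uparrow/N$, where $q=-i\nabla_\xi$. In this state $\ell q_1$ is independent of $(p_1,P_\uparrow)$. It has a fixed probability density, because $N\ge2$. Equations (5), (14) and (16) give

$$
\ell^2\langle P_\uparrow^2\rangle\le C(\Delta^{-1}+\mu^{-2/3})\to0 .
$$

By continuity of translations in $L^1$, the distribution of $(p_1,\ell k_1)$ approaches that of $(p_1,\ell q_1)$, which is a product. ∎

The two theorems together locate the thresholds.

**Corollary.** *Along any sequence with $\mu\ge1$ and $|g|\ge g_0>0$,*

$$
\mathcal S\to0\iff\frac{\mu}{g^2}\to\infty,\qquad\qquad W\to1\iff\frac{\mu}{g^6}\to\infty .
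\tag{19}
$$

*Proof.* Either condition on the right forces $\mu\to\infty$, so sufficiency follows from Theorem 2.

Either condition on the left forces $\lambda\to1$, by Eq. (4). Suppose that $\mu$ stayed bounded on a subsequence. Then $g$ would be bounded by Theorem 1. Compactness would give an exact product ground state $f(x)h(y)$ at some $g<0$.

Each factor would solve an oscillator equation with an additional bounded potential, namely $g$ times the density of the other factor. Hence $fh$ would lie in the domain of the noninteracting Hamiltonian. The delta terms in its Schrödinger equation would then be square integrable and would have to vanish. This gives $E\ge E_0$, a contradiction.

Thus $\mu\to\infty$, and necessity follows from parts (a) and (b) of Theorem 2. ∎

For strong attraction there are therefore three regimes:

| Mass ratio | $\mathcal S$ | $W$ | $r$ | $\lVert\mathcal G_\tau\rVert_1$ |
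|---|---|---|---|---|
| $1\ll\mu\ll g^2$ | $\to\infty$ | $\to0$ | $\to-1$ | $\to0$ |
| $g^2\ll\mu\ll g^6$ | $\to0$ | $\to0$ | $\to0$ | $\to0$ |
| $\mu\gg g^6$ | $\to0$ | $\to1$ | $\to0$ | $\to0$ |

Only the last regime has the structure proposed in Ref. [3]. In the middle one the state is a product, but the heavy atoms form a cluster of size $\ell\sim|g|^{-1}\mu^{-1/3}$ that is orthogonal to their noninteracting ground state.

The last column agrees with the fading of $\mathcal G_\tau$ seen in Ref. [3], but shows that it does not imply factorization. The recoil of the bound light atom is small compared with the internal momentum $1/\ell$ of any single heavy atom. It remains visible in the total momenta: by Eq. (5) and Lemma 3, $\iint pk\,\mathcal G_\tau\sim-N^2g^2$ when both $\mu$ and $|g|$ are large.

For $N=4$ and $g=-5$, the values $\alpha=1$ and $\beta=1$ correspond to $\mu=10^2$ and $\mu=10^6$. At large $\mu$ the bound orbital then has momentum $\kappa=20$, whereas ten light oscillator orbitals reach only about $\sqrt{19}$. A basis of that size cannot resolve these regimes.

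## VI. Role of the quantum statistics

Replace the heavy fermions by impenetrable bosons, as in Ref. [3]. The Bose–Fermi map [17] multiplies $\Psi$ by $\prod_{i<j}\mathrm{sgn}(y_i-y_j)$. This unitary acts on the heavy component alone and commutes with $P_\uparrow$.

It follows that $\mathcal S$, $\mathcal P$, $r$ and $\iint pk\,\mathcal G_\tau$ are exactly the same as for fermions, at every $g$ and $\mu$. So is $W$, defined now with the impenetrable-boson state at $g=0$. Part (d) of Theorem 2 holds with $|\chi|$ in place of $\chi$. The smearing of $\mathcal G_\tau$ found for the Bose–Fermi mixture in Ref. [3] thus involves no loss of entanglement in the impenetrable limit.

The proofs also apply to noninteracting heavy bosons. They use the heavy statistics only through the permutation symmetry of $|\psi|$ and the uniqueness of the ground state of Eq. (9). The exponents and the functions of $\alpha$ are unchanged, while $F_N$ is computed with symmetric states.

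## VII. Conclusion

The attractive trapped mixture has no coupling-independent mass ratio above which its ground state factorizes. At every mass ratio its entanglement entropy diverges with the attraction. Disentanglement requires $\mu\gg g^2$, and an unperturbed heavy component requires $\mu\gg g^6$. At large $\mu$ both changes are smooth crossovers, given by Eqs. (9) and (12). The first can be detected through the correlation coefficient of the total momenta, although the two-particle momentum noise correlation misses it.

These results assume fixed particle numbers and equal trap frequencies. Theorem 2 gives no convergence rate, and the constants in Theorem 1 are too crude to test individual numerical values at $g=-5$ and $\mu\approx2$.

## Appendix A: Proof of Lemma 2

Put $\theta=1/\Delta$, with limit $\theta_\infty\in[0,1]$. In the variable $u$,

$$
K_0+2N\gamma^3D(\xi)=\Delta\big(-\tfrac12\nabla_u^2+U_\theta\big),\qquad U_\theta=\tfrac12\theta^2|u|^2+(1-\theta)^{3/2}D(u).
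$$

This is $K_\beta$ rescaled. The potential $U_\theta$ is confining for every $\theta\in[0,1]$. Let $\chi$ and $e$ be the antisymmetric ground state and energy of $-\frac12\nabla_u^2+U_{\theta_\infty}$.

Define a reference energy $E_*$ as follows.

- If $\gamma$ is bounded, then $\theta_\infty=1$. Let $E_*$ be the sum of the $n$ lowest levels of $h_{\xi=0}+z^2/2$.
- If $\gamma\to\infty$, let $E_*=-\kappa^2/2+E_{\rm D}$. Here $E_{\rm D}$ is the sum of the $n-1$ lowest oscillator levels with a Dirichlet condition at $z=0$.

**Upper bound.** We show that

$$
\limsup\,(E_{\rm rel}-E_*)/\Delta\le e .
\tag{A1}
$$

Take a smooth, compactly supported, antisymmetric $\tilde\chi(u)$ with energy arbitrarily close to $e$. On its support, $|\xi|\le C\ell$ and $\gamma|\xi|\to0$.

For bounded $\gamma$, multiply $\tilde\chi$ by the Slater determinant that defines $E_*$. The estimate

$$
\big||f(\xi_j)|^2-|f(0)|^2\big|\le C|\xi_j|^{1/2}\|f\|_{H^1}^2
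\tag{A2}
$$

gives Eq. (A1).

For $\gamma\to\infty$, choose $n-1$ fixed real orthonormal orbitals, smooth and compactly supported away from $z=0$, with total oscillator energy arbitrarily close to $E_{\rm D}$. For the last orbital use

$$
f_\xi(z)=\sum_je^{-\kappa|z-\xi_j|},\qquad \|f_\xi\|^2=(N^2/\kappa)(1+o(1)).
$$

Since $(-\frac12\partial_z^2+\frac12\kappa^2)f_\xi=\kappa\sum_j\delta(z-\xi_j)$,

$$
\langle f_\xi|h_\xi+\tfrac12\kappa^2|f_\xi\rangle=\gamma\sum_jf_\xi(\xi_j)\big[N-f_\xi(\xi_j)\big]\le2\kappa^2D(\xi).
$$

After normalization, its energy is at most $-\kappa^2/2+2N\gamma^3D(\xi)(1+o(1))$, and its trap energy is $o(1)$. Cut it off smoothly at a fixed small distance, so that its support is disjoint from the other orbitals. This causes exponentially small errors.

Multiply $\tilde\chi$ by the resulting real normalized Slater determinant, which is symmetric in $\xi$. The $\xi$-derivatives of the determinant and the term $\Pi^2/2N\mu$ cost $O(\gamma^2/\mu)=o(\Delta)$. This proves Eq. (A1).

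**A priori bounds.** Since $Z^2\le n\sum_az_a^2$,

$$
H_{\rm rel}\ge K_0+L_\xi+\tfrac12(1-n/M)\sum_az_a^2 .
\tag{A3}
$$

Together with Eqs. (7) and (A1), this gives the first bound in Eq. (16). Applying Eq. (7) at coupling $2\gamma$ gives $L_\xi\ge\frac14\sum_a(-\partial_{z_a}^2)-\kappa^2$, which yields the second.

**Lower bound.** Let $\mathcal E(\xi)$ be the sum of the $n$ lowest levels of $h_\xi+\frac12(1-n/M)z^2$. By Eq. (A3),

$$
H_{\rm rel}-E_*\ge\Delta\big(-\tfrac12\nabla_u^2+U\big),\qquad U(u)=\tfrac12\theta^2|u|^2+\frac{\mathcal E(\ell u)-E_*}{\Delta}.
$$

We claim that $U\ge U_{\theta_\infty}-o(1)$ uniformly on bounded sets. For bounded $\gamma$, this follows from Eq. (A2).

For $\gamma\to\infty$, the lowest level is bounded below by Eq. (6). Its error satisfies $\gamma^4\ell^2=o(\Delta)$. To bound the remaining levels, restrict to functions with $f(0)=0$. This is a single linear constraint, so the $(m+1)$th unrestricted level is at least the $m$th restricted one. On the restricted space,

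$$
\gamma\sum_j|f(\xi_j)|^2\le\kappa|\xi|\,\|f'\|^2 .
$$

The remaining $n-1$ levels therefore sum to at least $(1-2\kappa|\xi|-n/M)E_{\rm D}=E_{\rm D}-o(1)$. The claim follows.

At large $|u|$ we use Eq. (7). If $\theta_\infty>0$, it gives $U\ge c|u|^2-C$. If $\theta_\infty=0$, it gives $U\ge c\min(|u|,\gamma^2/\Delta)-C$, where $\gamma^2/\Delta\to\infty$. Hence, for every fixed $R$,

$$
U\ge\min(U_{\theta_\infty},R)-o(1)\qquad\text{uniformly in }u .
$$

Let $\chi_R$, $e_R$ and $\delta_R$ be the antisymmetric ground state, its energy and the gap above it for this truncated potential. Then

$$
(E_{\rm rel}-E_*)/\Delta\ge e_R+\delta_R\big\|(1-|\chi_R\rangle\langle\chi_R|)\psi\big\|^2-o(1).
$$

As $R\to\infty$, monotone convergence and compactness give $\chi_R\to\chi$ and $e_R\to e$, while $\delta_R$ has a positive limit. Comparison with Eq. (A1) proves Eq. (15). The same argument with $U_\theta$ in place of $U$ shows that $\chi_\beta\to\chi$. ∎

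## Appendix B: Proof of Lemma 3

The operator $L_\xi$ is the average over $j$ of the Hamiltonians with a single well of strength $\kappa$ at $\xi_j$. By permutation symmetry, these all have the same expectation in $\psi$. Define

$$
\tilde\psi(z,\xi)=\psi(z_1+\xi_1,\dots,z_n+\xi_1,\xi),
$$

and write $L_0$ and $h_0$ for the operators at $\xi=0$. Equations (14) and (16) give

$$
\langle\tilde\psi|L_0+\tfrac12\kappa^2|\tilde\psi\rangle\le C\Delta=o(\gamma^2).
\tag{B1}
$$

The translation leaves $\langle\Pi^2\rangle$ unchanged. It also satisfies $\tilde\psi-\psi=o(1)$. Indeed, on $|u|\le R$ the difference has norm at most $R\ell\|\Pi\psi\|\to0$. The complementary region has small weight for large $R$, by Eq. (15).

Let $f\perp b$, and write $f=f_0+\zeta b$ with $f_0(0)=0$. Since $b$ is an eigenfunction of $h_0$ and $\|b'\|=\kappa$,

$$
\langle f|h_0|f\rangle=\tfrac12\|f_0'\|^2+\tfrac12\kappa^2|\zeta|^2\ge\tfrac14\|f'\|^2 .
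\tag{B2}
$$

Put $Q=1-|b\rangle\langle b|$ and $\hat n_b=\hat c^\dagger(b)\hat c(b)$. By the Pauli principle, $\hat n_b$ is a projector, and

$$
L_0+\tfrac12\kappa^2=\tfrac12\kappa^2(1-\hat n_b)+\sum_a(Qh_0Q)_a .
$$

Decompose $\tilde\psi=\hat c^\dagger(b)\tilde v+\psi_\perp$, with $\tilde v=\hat c(b)\tilde\psi$ and $\psi_\perp=(1-\hat n_b)\tilde\psi$. Neither $\tilde v$ nor $\psi_\perp$ contains a particle in $b$. Equations (B1) and (B2) give

$$
\|\psi_\perp\|=o(1),\qquad \|\nabla_z\psi_\perp\|+\|\nabla_z\tilde v\|=o(\gamma).
$$

Thus $v=\langle\chi|\tilde v\rangle$ has the stated properties.

Finally,

$$
\Pi\tilde\psi=\hat c^\dagger(-ib')\tilde v+\hat c^\dagger(b)\Pi\tilde v+\Pi\psi_\perp ,
$$

and the last two terms have norm $o(\gamma)$. The first has squared norm $\kappa^2\|\tilde v\|^2-\|\hat c(b')\tilde v\|^2$. Integration by parts gives $\|\hat c(b')\tilde v\|\le\|\nabla_z\tilde v\|=o(\gamma)$. Hence $\langle\Pi^2\rangle=\kappa^2(1+o(1))$. ∎
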